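\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hs}{\hat s}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Random walks on hyperbolic groups]{Asymptotic behavior of random walks on hyperbolic groups up to the large deviation scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the transition probabilities $p_n(x,y)$ of a symmetric, finitely supported random walk on an arbitrary non-elementary hyperbolic group, uniformly in the region $d(x,y)\le(1-\eps)n$. A single saddle-point formula, written in terms of the Green function, is valid at bounded, diffusive and linear distances. It extends Gou\"ezel's local limit theorem, in which $x$ and $y$ are fixed, and Lalley's saddle-point approximations, which concern trees and free groups. As consequences, we obtain two-sided estimates of $p_n(x,y)$ and identify all the limits of the space-time Martin kernel in this region. The main step is a local limit theorem for the lifetime of the walk conditioned to end at $y$, uniform in the exponential tilt up to the spectral radius.
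\end{abstract}

\maketitle

\section{Introduction}

Let a particle move on a finitely generated group $\Gamma$ according to
\[
X_{n+1}=X_n\,\xi_{n+1},
\]
where the steps $\xi_1,\xi_2,\dots$ are independent and have a common law $\mu$. We assume throughout that $\Gamma$ is Gromov hyperbolic and non-elementary, that $\mu$ is symmetric, and that the support of $\mu$ is finite and generates $\Gamma$. Examples of such groups are the free groups of rank at least two and the fundamental groups of closed negatively curved manifolds. Let $d$ be the word metric defined by the support of $\mu$, let $|x|=d(e,x)$, and let $p_n(x,y)$ be the probability of going from $x$ to $y$ in $n$ steps. The transition operator has norm $1/R$ on $\ell^2(\Gamma)$, where $R>1$ because $\Gamma$ is not amenable. The period $\kappa$ of the walk is $1$ or $2$. We call $n$ \emph{admissible} for $(x,y)$ if $\kappa$ divides $n-d(x,y)$. For all other $n$ we have $p_n(x,y)=0$.

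Gou\"ezel \cite[Theorem 1.1]{G} proved that for \emph{fixed} $x$ and $y$ there is $\beta(x,y)>0$ such that
\begin{equation}\label{llt}
p_n(x,y)=\beta(x,y)\,R^{-n}n^{-3/2}\,[1+o(1)]
\end{equation}
as $n\to\infty$ through admissible values. However, the particle escapes at linear speed, so \eqref{llt} describes only an exponentially small part of its distribution. Our aim is to find asymptotics that remain valid when $d(x,y)$ grows with $n$ at any rate, up to the linear one. We prove that, uniformly for $d(x,y)\le(1-\eps)n$,
\begin{equation}\label{informal}
p_n(x,y)=\frac{\kappa}{\sqrt{2\pi v}}\ \min_{0<r\le R}\Big(r^{-n}\sum_{k\ge0}r^kp_k(x,y)\Big)\,[1+o(1)],
\end{equation}
where $v$ is the second derivative in $\log r$, at the minimum point, of the logarithm of the sum. It is of order $n^3/(1+d(x,y))^2$.

We follow the scheme by which Hebbar, Koralov and Nolen \cite{HKN} obtained the asymptotics of the heat kernel in a $\mathbb Z^d$-periodic medium at the large deviation scale. The scheme has two steps. One makes an $h$-transform, selected by Legendre duality, under which the prescribed displacement becomes typical. One then proves a local limit theorem for the transformed process, uniformly in the parameter of the transform. In \cite{HKN}, the function $h$ is a character times a periodic function, and the transformed process is again periodic. Characters cannot play this role on a hyperbolic group, whose abelianization may be trivial. We take $h$ to be a Green function with pole at $y$, and the local limit theorem concerns the lifetime of the transformed process.

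Two difficulties arise. The transformed process has no translation invariance, so there is no single transfer operator to perturb. We use instead the fact that it passes through each point of a geodesic from $x$ to $y$ with probability bounded from below. In addition, when $d(x,y)=o(n)$, the parameter $r$ approaches the singularity $R$, and for $d(x,y)=O(\sqrt n)$ the lifetime is not asymptotically normal. The formula \eqref{informal} nevertheless holds in that range, because the saddle-point approximation is exact for the stable law of index $1/2$, as was observed by Daniels \cite{D}.

Earlier results with moving endpoints rely on a tree structure or on a large symmetry group. Lalley obtained saddle-point approximations for nearest-neighbor walks on homogeneous trees \cite{L91} and for finite range walks on free groups \cite{L93}, using the algebraic equations satisfied by the Green function. Global two-sided heat kernel bounds are known on real hyperbolic spaces (Davies and Mandouvalos \cite{DM}) and on symmetric spaces (Anker and Ji \cite{AJ}). For fixed endpoints, \eqref{llt} was proved for Fuchsian groups by Gou\"ezel and Lalley \cite{GL} before the general result of \cite{G}, and its analogue for Brownian motion in variable negative curvature is due to Ledrappier and Lim \cite{LL}. A large deviation principle for the distance $d(e,X_n)$ is known in great generality \cite{BMSS}, but it does not describe individual transition probabilities. To our knowledge, neither \eqref{informal} nor the corresponding two-sided bounds were known for general hyperbolic groups, or even for the simple random walk on a surface group.

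Section \ref{sec:asym} contains the precise form of \eqref{informal} and the two-sided bounds. In Section \ref{sec:diff} we make the formula explicit at diffusive distances, and find that \eqref{llt} stays valid as long as $d(x,y)=o(\sqrt n)$, and no further. In Section \ref{sec:martin} we describe the limits of the space-time Martin kernel. Related work and the limitations of our results are discussed in Section \ref{sec:disc}. The remaining sections contain the proofs. Apart from basic hyperbolic geometry, they use two results from \cite{G}: the relation \eqref{llt}, and the uniform Ancona inequality recalled in the proof of Lemma \ref{lem:anc}.

\section{Asymptotics of the transition probabilities}\label{sec:asym}

We write
\[
q_n(x,y)=R^np_n(x,y),\qquad D=D(x,y)=1+d(x,y).
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\Gamma$, $\mu$ and parameters declared to be fixed, such as $s_0$ and $\eps$, but not on the other variables. We write $f\asymp g$ if $cg\le f\le Cg$.

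For $\Re\zeta\ge0$, give the path $\omega=(\omega_0,\dots,\omega_T)$, of length $T\ge0$, the weight
\[
w_\zeta(\omega)=(Re^{-\zeta})^{T}\prod_{k=1}^T\mu(\omega_{k-1}^{-1}\omega_k).
\]
The Green function with parameter $r=Re^{-\zeta}$ is
\[
G_\zeta(x,y)=\sum_{\omega:\,x\to y}w_\zeta(\omega)=\sum_{n\ge0}e^{-\zeta n}q_n(x,y).
\]
It is symmetric and invariant under left translations, and it is finite by \eqref{llt}. Note that $G_0$ is the Green function at the spectral radius.

For real $s\ge0$, let $\PP_s^{x,y}$ be the probability measure $w_s/G_s(x,y)$ on the paths from $x$ to $y$. This is the $h$-transform of the walk with $h=G_s(\cdot,y)$. It is the law of a Markov chain with transition probabilities $Re^{-s}\mu(a^{-1}b)h(b)/h(a)$, which is killed with probability $1/G_s(y,y)$ at each visit to $y$. By definition,
\begin{equation}\label{rep}
p_n(x,y)=R^{-n}e^{sn}G_s(x,y)\,\PP_s^{x,y}(T=n).
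\end{equation}
For $s>0$, the mean and the variance of the lifetime $T$ are
\[
m_s=m_s(x,y)=-\partial_s\log G_s(x,y),\qquad v_s=v_s(x,y)=\partial_s^2\log G_s(x,y)>0 .
\]
The following estimates are proved in Section \ref{sec:prop1}.

\begin{proposition}\label{prop:est}
Fix $s_0>0$. For all $x,y\in\Gamma$ and $0<s\le s_0$,
\begin{equation}\label{cum}
m_s\asymp Ds^{-1/2},\qquad v_s\asymp Ds^{-3/2},\qquad |\partial_sv_s|\le CDs^{-5/2}.
\end{equation}
Moreover, for $|\theta|\le\pi/\kappa$,
\begin{equation}\label{four}
|G_{s+\ii\theta}(x,y)|\le G_s(x,y)\exp\Big(-\frac{cD\,\theta^2}{(s+|\theta|)^{3/2}}\Big).
\end{equation}
\end{proposition}

We next select $s$. As $s$ increases from $0$ to $\infty$, the mean $m_s$ decreases from $\infty$ to $d(x,y)$. For $n>d(x,y)$ there is therefore a unique $\hs=\hs(n,x,y)>0$ with
\[
m_{\hs}(x,y)=n,
\]
and this point minimizes $e^{sn}G_s(x,y)$.

Let us check that $\hs$ is bounded when $d=d(x,y)\le(1-\eps)n$. Let $\mu_*$ be the smallest positive value of $\mu$, and let $s_1=\log(2R)$. Then $G_{s_1}(x,y)\le2^{1-d}$. Keeping only one geodesic path, we also get $G_{s_1+t}(x,y)\ge(\mu_*e^{-t}/2)^d$. Hence, for $t>0$,
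\[
t\,m_{s_1+t}\le\log G_{s_1}(x,y)-\log G_{s_1+t}(x,y)\le td+n\log(2/\mu_*).
\]
For $t=\eps^{-1}\log(2/\mu_*)$ this gives $m_{s_1+t}\le n$, that is, $\hs\le s_1+t$. Thus \eqref{cum} applies at $\hs$ and yields
\begin{equation}\label{size}
\hs\asymp D^2/n^2,\qquad v_{\hs}\asymp n^3/D^2\qquad\text{for }d(x,y)\le(1-\eps)n .
\end{equation}
It remains to evaluate the last factor in \eqref{rep} at $s=\hs$. This is done by the next proposition, which is proved in Section \ref{sec:prop2}.

\begin{proposition}\label{prop:llt}
Fix $\eps\in(0,1)$. As $n\to\infty$,
\[
\sqrt{2\pi v_{\hs}(x,y)}\ \PP^{x,y}_{\hs}(T=n)\to\kappa,
\]
uniformly over the pairs $(x,y)$ for which $n$ is admissible and $d(x,y)\le(1-\eps)n$.
\end{proposition}

Our main result is a direct consequence.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. As $n\to\infty$,
\begin{equation}\label{main}
p_n(x,y)=\frac{\kappa\,R^{-n}e^{\hs n}\,G_{\hs}(x,y)}{\sqrt{2\pi v_{\hs}(x,y)}}\,[1+o(1)],\qquad \hs=\hs(n,x,y),
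\end{equation}
uniformly over the pairs $(x,y)$ for which $n$ is admissible and $d(x,y)\le(1-\eps)n$.
\end{theorem}

\begin{proof}
Take $s=\hs$ in \eqref{rep} and apply Proposition \ref{prop:llt}.
\end{proof}

The following bounds are less precise but more explicit. They are the counterpart, for hyperbolic groups, of the estimates in \cite{DM,AJ}.

\begin{corollary}\label{cor:bounds}
Fix $\eps\in(0,1)$. For all sufficiently large $n$ and all $(x,y)$ as in Theorem~\ref{thm:main},
\[
p_n(x,y)\asymp \frac{1+d(x,y)}{n^{3/2}}\,R^{-n}\min_{s\ge0}e^{sn}G_s(x,y),
\]
and
\begin{equation}\label{gauss}
c\,e^{-CD^2/n}\le\frac{p_n(x,y)}{D\,G_0(x,y)\,R^{-n}n^{-3/2}}\le C\,e^{-cD^2/n}.
\end{equation}
\end{corollary}

\begin{proof}
The first statement follows from \eqref{main} and \eqref{size}. Integrating the first relation in \eqref{cum}, we get $\log(G_0/G_s)\asymp D\sqrt s$ for bounded $s$. Evaluation at $s=\hs$ gives the lower bound in \eqref{gauss}. For the upper bound, estimate the minimum by the value at $s=\eta D^2/n^2$, where $\eta$ is a small constant.
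\end{proof}

\section{Asymptotic behavior of the walk in space-time}

\subsection{Distances of diffusive order}\label{sec:diff}

With $\beta$ as in \eqref{llt}, define
\begin{equation}\label{defA}
A(x,y)=\frac{2\sqrt\pi\,\beta(x,y)}{\kappa\,G_0(x,y)} .
\end{equation}
This function plays the role of the distance in the Gaussian factor.

\begin{theorem}\label{thm:diff}
We have $A(x,y)\asymp1+d(x,y)$. For each fixed $K>0$, as $n\to\infty$,
\[
p_n(x,y)=\beta(x,y)\,R^{-n}n^{-3/2}\exp\Big(-\frac{A(x,y)^2}{4n}\Big)[1+o(1)],
\]
uniformly over the pairs $(x,y)$ for which $n$ is admissible and $d(x,y)\le K\sqrt n$.
\end{theorem}

Together with \eqref{gauss}, this shows that, in the region $d(x,y)\le(1-\eps)n$, the relation \eqref{llt} holds along a sequence of admissible triples $(n,x,y)$ if and only if $d(x,y)=o(\sqrt n)$.

\subsection{The space-time Martin boundary}\label{sec:martin}

The Martin kernel of the space-time chain $(X_n,n)$, started at $(e,0)$, is
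\[
\cK_{y,n}(x,j)=\frac{p_{n-j}(x,y)}{p_n(e,y)} .
\]
Here $(x,j)$ and $(y,n)$ are states of the chain, that is, $p_j(e,x)>0$ and $p_n(e,y)>0$. For $s\ge0$ and $\xi$ in the Gromov boundary $\partial\Gamma$, let
\[
K_s(x,\xi)=\lim_{y\to\xi}\frac{G_s(x,y)}{G_s(e,y)}
\]
be the usual Martin kernel. The limit exists by \cite{A,G}; see also Section \ref{sec:pfmartin}.

\begin{theorem}\label{thm:martin}
\begin{itemize}
\item[(a)] Fix $\eps\in(0,1)$ and a state $(x,j)$. As $|y|\to\infty$, uniformly over the states $(y,n)$ with $|y|\le(1-\eps)n$,
\[
\cK_{y,n}(x,j)=(Re^{-\hs})^j\,\frac{G_{\hs}(x,y)}{G_{\hs}(e,y)}\,[1+o(1)],\qquad\hs=\hs(n,e,y).
\]
\item[(b)] The pointwise limits of $\cK_{y_k,n_k}$ along sequences of states with $n_k\to\infty$ and $\limsup|y_k|/n_k<1$ are exactly the functions
\[
R^j\,\frac{\beta(x,y)}{\beta(e,y)},\quad y\in\Gamma,\qquad\text{and}\qquad (Re^{-s})^jK_s(x,\xi),\quad(s,\xi)\in[0,\infty)\times\partial\Gamma .
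\]
The second function is the limit whenever $y_k\to\xi$ and $\hs(n_k,e,y_k)\to s$. In particular, if $y_k\to\xi$ and $|y_k|=o(n_k)$, the limit is $R^jK_0(x,\xi)$.
\end{itemize}
\end{theorem}

\subsection{Discussion}\label{sec:disc}

The space-time Martin boundary of nearest-neighbor walks on homogeneous trees was studied in \cite{L91}. For hyperbolic groups, Woess \cite{W} investigated the ratio-limit kernel $\beta(x,y)/\beta(e,y)$ as $y\to\partial\Gamma$, which amounts to letting first $n\to\infty$ and then $y\to\xi$. Dor-On, Gekhtman and Prudnikov \cite{DGP} recently identified the minimal space-time boundary of a finitely supported walk, and showed, under the strong ratio-limit property, that the reduced ratio-limit compactification embeds in the space-time boundary. Theorem \ref{thm:martin} determines the limit when $y$ and $n$ tend to infinity together, and shows that no further boundary points arise from the interior of the cone $|y|\le n$.

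Several tools in the proofs are known. The inequality in Lemma \ref{lem:anc} goes back to Ancona \cite{A}. Its strong form, Lemma \ref{lem:strong}, appears in \cite{INO,GL,G}. We include proofs of both, since we need them uniformly in a range of $r$ that includes $r<1$. Writing derivatives of the Green function as convolutions, and splitting these along a geodesic, is a device from \cite{GL}. The decomposition of a long path at regeneration points is in the spirit of Ornstein--Zernike theory \cite{CIV}. The main new ingredient is Proposition \ref{prop:est}, and especially the bound \eqref{four} for complex parameters up to the spectral radius. It makes Fourier inversion possible without any analytic continuation of the Green function across the cut $[R,\infty)$.

We do not treat the case $d(x,y)/n\to1$. Some restriction is needed there, since $\hs$ does not exist when $n=d(x,y)$. We also do not treat non-symmetric walks or Brownian motion on negatively curved manifolds.

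\section{Proof of Proposition \ref{prop:est}}\label{sec:prop1}

Throughout this section, $s_0$ is fixed and $G=G_s$. In Section \ref{sec:geo} we allow $s\in[0,s_0]$, and afterwards $s\in(0,s_0]$.

\subsection{Paths along a geodesic}\label{sec:geo}

By symmetry and the Cauchy--Schwarz inequality, $p_{2n}(a,b)\le p_{2n}(e,e)$, and hence also $p_{2n+1}(a,b)\le p_{2n}(e,e)$. Thus \eqref{llt} gives
\begin{equation}\label{qsup}
q_n(a,b)\le C(1+n)^{-3/2},\qquad a,b\in\Gamma,\ n\ge0 .
\end{equation}
Prefixing a geodesic to a path gives the Harnack inequalities
\begin{equation}\label{harn}
G(a',b)\le C_0^{\,d(a,a')}G(a,b),\qquad G(a,b)\ge C_0^{-d(a,b)},\qquad C_0=e^{s_0}/\mu_* .
\end{equation}
Decomposing a path at its first visit to $w$, we find that
\begin{equation}\label{visit}
\PP_s^{a,b}(\omega\text{ visits }w)=\frac{G(a,w)G(w,b)}{G(e,e)G(a,b)} .
\end{equation}
Since $1\le G(e,e)\le G_0(e,e)$, it follows that
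\begin{equation}\label{triv}
G(a,w)G(w,b)\le CG(a,b)\qquad\text{for all }a,b,w .
\end{equation}

Let $(a|b)_w=\frac12[d(a,w)+d(b,w)-d(a,b)]$ be the Gromov product. Fix an integer $\delta\ge1$ such that
\begin{equation}\label{hyp}
(a|b)_w\ge\min\{(a|z)_w,(z|b)_w\}-\delta\qquad\text{for all }a,b,z,w .
\end{equation}

\begin{lemma}\label{lem:anc}
For each $K$ there is $C_K$ such that $G(a,b)\le C_KG(a,w)G(w,b)$ whenever $(a|b)_w\le K$ and $s\in[0,s_0]$.
\end{lemma}

\begin{proof}
The point $w$ is within a bounded distance of a geodesic from $a$ to $b$. By \eqref{harn}, we may assume that it lies on that geodesic. For $r=Re^{-s}\in[1,R]$, the assertion is then precisely the uniform Ancona inequality of \cite[Theorem 2.3]{G}.

For $r\le1$ we use the argument of \cite{GL}. Index the geodesic as $(x_i)$ with $x_0=w$, and let $B_i$ be the closed ball of radius $|i|/4$ around $x_i$. For $i,j\ge0$, let $\Theta(i,j)$ be the maximum of $G(a,b)/(G(a,w)G(w,b))$ over $a\in B_{-i}$ and $b\in B_j$. We must bound $\Theta$.

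Suppose that $j\ge i$ and $j\ge j_0$, where $j_0$ is a large constant. Put $j'=\lfloor j/2\rfloor$ and $z=x_{j'}$. For $a\in B_{-i}$ and $b\in B_j$, we have $(x_{-i}|a)_z\ge j'$, $(b|x_j)_z\ge j/4$ and $(x_{-i}|x_j)_z=0$. Two applications of \eqref{hyp} give $(a|b)_z\le2\delta$. If a path of length $k$ from $a$ to $b$ avoids $B_{j'}$, then dyadic iteration of \eqref{hyp} gives
\[
(a|b)_z\ge j'/4-1-\delta\lceil\log_2k\rceil ,
\]
so $k\ge e^{cj}$. Since $r^kp_k(a,b)\le R^{-k}$, these paths have total weight at most $CR^{-e^{cj}}$. By \eqref{harn}, this is at most $2^{-j}G(a,w)G(w,b)$ if $j_0$ is large.

Split each of the other paths at its last visit $b'$ to $B_{j'}$. Let $\widetilde G(b',b)$ be the weight of the paths from $b'$ to $b$ that do not visit $B_{j'}$ after time zero. Then
\begin{align*}
\sum_{b'\in B_{j'}}G(a,b')\widetilde G(b',b)&\le\Theta(i,j')\,G(a,w)\sum_{b'\in B_{j'}}G(w,b')\widetilde G(b',b)\\
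&\le\Theta(i,j')\,G(a,w)G(w,b).
\end{align*}
Therefore $\Theta(i,j)\le\Theta(i,j')+2^{-j}$, and a symmetric inequality holds for $i\ge j$. We halve the larger index repeatedly until both indices are below $j_0$, where $\Theta\le C$ by \eqref{harn}. The accumulated errors add up to at most $4$.
\end{proof}

By \eqref{qsup}, $G_0(a,b)\le C(1+d(a,b))^{-1/2}$, which tends to zero with the distance. Applying Lemma \ref{lem:anc} with $s=0$ at widely spaced points of a geodesic, we improve this to
\begin{equation}\label{decay}
G(a,b)\le G_0(a,b)\le Ce^{-c\,d(a,b)} .
\end{equation}

Now fix $x$, $y$ and a geodesic $x=x_0,x_1,\dots,x_N=y$, so that $D=N+1$. Define the \emph{level} of a point $a$ by
\[
\ell(a)=\lfloor(a|y)_x\rfloor\in\{0,\dots,N\}.
\]
Then $\ell(x_j)=j$, and the level changes by at most one in each step of a path. Put $\Delta_0=4\delta+6$. We claim that
\begin{equation}\label{anc}
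G(a,b)\le CG(a,x_j)G(x_j,b)
\end{equation}
whenever $j$ lies between $\ell(a)$ and $\ell(b)$, endpoints included, and either $|\ell(a)-\ell(b)|\ge\Delta_0$ or one of $a$, $b$ is on the geodesic.

To see this, let $w=x_j$ and $\ell(a)\le j\le\ell(b)$. For every point $z$,
\[
(z|y)_w-(z|x)_w=(z|y)_x-j,\qquad\min\{(z|x)_w,(z|y)_w\}\le\delta .
\]
It follows that $(a|y)_w\le\delta+1$ and $(b|x)_w\le\delta$, while $(b|y)_w\ge\ell(b)-j$ and $(a|x)_w\ge j-\ell(a)-1$. If $\ell(b)-\ell(a)\ge\Delta_0$, one of the last two products exceeds $2\delta+1$, and \eqref{hyp} forces $(a|b)_w\le2\delta+1$. In the remaining case, one of $a$, $b$ is within distance $\Delta_0$ of $w$. In both cases Lemma \ref{lem:anc} applies.

The next lemma provides the regeneration points.

\begin{lemma}\label{lem:reg}
There is $c_0>0$ such that the following holds for all sufficiently large integers $L$. If $\ell(a)\le j$ and $j+L\le N$, then with $\PP_s^{a,y}$-probability at least $c_0$ the path visits $x_j$ before it reaches level $j+L$.
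\end{lemma}

\begin{proof}
By \eqref{visit} and \eqref{anc}, the path visits $x_j$ with probability at least $2c_0$, for some constant $c_0>0$. Let $b$ be its position when it first reaches level $j+L$, and let $z=x_{j+L}$. By the Markov property, \eqref{visit}, \eqref{anc} and \eqref{triv}, the conditional probability of a later visit to $x_j$ is at most
\[
\frac{G(b,x_j)G(x_j,y)}{G(b,y)}\le C\,\frac{G(b,z)G(z,x_j)G(x_j,z)G(z,y)}{G(b,y)}\le CG(x_j,z)^2 .
\]
By \eqref{decay}, this is less than $c_0$ when $L$ is large.
\end{proof}

\begin{lemma}\label{lem:strong}
If $\ell(a)\le j$ and $\ell(b)\ge j+\Delta$, where $\Delta\ge\Delta_0$ is an integer, then
\[
\Big|\frac{G(a,b)G(x,y)}{G(a,y)G(x,b)}-1\Big|\le Ce^{-c\Delta}.
\]
\end{lemma}

\begin{proof}
Let $f(z)=G(z,b)/G(z,y)$ and $l=j+\Delta-\Delta_0$. By \eqref{anc} and \eqref{triv}, we have $f\asymp f(x_l)$ on the set $\{\ell\le l\}$. In particular, $f\le Cf(x)$ there. This set contains neither $b$ nor $y$, so on it the chain $\PP_s^{\cdot,y}$ is not killed, and $f$ is harmonic for the chain.

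Let $\operatorname{osc}(k)$ be the oscillation of $f$ on $\{\ell\le k\}$, and fix $L$ as in Lemma \ref{lem:reg}. For $k+L\le l$, start the chain at a point of $\{\ell\le k\}$, and stop it when it visits $x_k$ or reaches level $k+L$. It stops in $\{\ell\le k+L\}$, and at the point $x_k$ with probability at least $c_0$. Optional stopping gives $\operatorname{osc}(k)\le(1-c_0)\operatorname{osc}(k+L)$. By iteration, $|f(a)-f(x)|\le\operatorname{osc}(j)\le Ce^{-c\Delta}f(x)$.
\end{proof}

\subsection{Upper bounds on the cumulants}

Let $G_\zeta^{*k}$ denote the $k$-th power of the matrix $G_\zeta$. For $\Re\zeta>0$,
\begin{equation}\label{powers}
G_\zeta^{*(k+1)}(x,y)=\sum_{n\ge0}\binom{n+k}{k}e^{-\zeta n}q_n(x,y).
\end{equation}
In particular, $G^{*2}(e,e)\le Cs^{-1/2}$ by \eqref{qsup}. If $z$ and $z'$ lie on the geodesic, then \eqref{anc} gives
\begin{equation}\label{slab}
\sum_{\ell(a)=j}G(z,a)G(a,z')\le CG(z,x_j)\,G^{*2}(e,e)\,G(x_j,z')\le Cs^{-1/2}G(z,x_j)G(x_j,z').
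\end{equation}
Take $z=x$ and $z'=y$, use \eqref{triv}, and sum over $j$. The result is
\begin{equation}\label{mup}
m_s+1=\frac{G^{*2}(x,y)}{G(x,y)}\le CDs^{-1/2}.
\end{equation}
Integration in $s$ yields
\begin{equation}\label{compare}
G_{s'}(x,y)\le G_s(x,y)\exp\big(CD(\sqrt s-\sqrt{s'})\big),\qquad0\le s'\le s .
\end{equation}
Let $s'=s-s/(2D)$ and $k\in\{1,2,3\}$. Then $(n+1)^{k-1}\le C(D/s)^{k-1}e^{(s-s')n}$. Combining this with \eqref{powers}, \eqref{mup} and \eqref{compare}, we obtain, for all pairs $(x,y)$,
\begin{equation}\label{crude}
G_s^{*(k+1)}(x,y)\le C(D/s)^{k-1}G_{s'}^{*2}(x,y)\le CD^ks^{1/2-k}G_s(x,y).
\end{equation}

To replace $D^k$ by $D$, we pass from moments to cumulants. For $k\le3$, put
\[
W(a_1,\dots,a_k)=\frac{G(x,a_1)G(a_1,a_2)\cdots G(a_k,y)}{G(x,y)},
\]
and let $M(a_1,\dots,a_k)$ be the sum of $W$ over the $k!$ orderings of its arguments. This is the expression in Kac's moment formula for occupation times. By \eqref{powers},
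\begin{equation}\label{kac}
\sum_{a_1,\dots,a_k}M(a_1,\dots,a_k)=\EE_s^{x,y}\big[(T+1)\cdots(T+k)\big].
\end{equation}
Let $j_1,\dots,j_k$ be levels forming a set of diameter $\Delta$. Apply \eqref{anc} to the first and last factors of $W$, then \eqref{crude} to the pair $(x_{j_1},x_{j_k})$, and then \eqref{triv}. This gives
\begin{equation}\label{slabk}
\begin{aligned}
\sum_{\ell(a_1)=j_1,\dots,\ell(a_k)=j_k}W(a_1,\dots,a_k)
&\le C\,\frac{G(x,x_{j_1})\,G^{*(k+1)}(x_{j_1},x_{j_k})\,G(x_{j_k},y)}{G(x,y)}\\
&\le C(1+\Delta)^ks^{1/2-k}.
\end{aligned}
\end{equation}
The same bound holds for $M$.

\begin{lemma}\label{lem:fact}
Let $\ba$ and $\bb$ be non-empty tuples with at most three entries in total. Suppose that $\ell\le j$ on $\ba$ and $\ell\ge j+\Delta$ on $\bb$, where $\Delta\ge\Delta_0$. Then
\[
|M(\ba,\bb)-M(\ba)M(\bb)|\le Ce^{-c\Delta}M(\ba)M(\bb).
\]
\end{lemma}

\begin{proof}
Consider an ordering of all the entries, and let $\ba'$ and $\bb'$ be the orderings that it induces on $\ba$ and $\bb$. Let $a$ be the last entry of $\ba'$ and $b$ the first entry of $\bb'$. By Lemma~\ref{lem:strong},
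\[
\frac{W(\ba',\bb')}{W(\ba')W(\bb')}=\frac{G(a,b)G(x,y)}{G(a,y)G(x,b)}=1+O(e^{-c\Delta}).
\]
Thus the orderings in which all of $\ba$ precedes all of $\bb$ contribute $(1+O(e^{-c\Delta}))M(\ba)M(\bb)$.

For any other ordering, the sequence of points leading from $x$ to $y$ crosses at least three times between $\{\ell\le j\}$ and $\{\ell\ge j+\Delta\}$. Let $z=x_j$ and $z'=x_{j+\Delta}$. By \eqref{anc}, a crossing between $g\in\{\ell\le j\}$ and $g'\in\{\ell\ge j+\Delta\}$ contributes a factor
\[
G(g,g')\le CG(g,z)G(z,z')G(z',g').
\]
Make this replacement at every crossing. Using \eqref{triv}, rejoin the consecutive pieces on the left at $z$, and those on the right at $z'$. Finally, join the two sides by $G(a,z)G(z,z')G(z',b)\le CG(a,b)$. At least two factors $G(z,z')$ are left over, so by \eqref{decay} the ordering contributes at most $Ce^{-c\Delta}W(\ba',\bb')$.
\end{proof}

Define
\begin{align*}
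u(a,b)&=M(a,b)-M(a)M(b),\\
u(a,b,g)&=[M(a,b,g)-M(a)M(b,g)]-M(b)\,u(a,g)-M(g)\,u(a,b).
\end{align*}
Expanding the second expression shows that it is symmetric in its three arguments. Let $\chi_2$ and $\chi_3$ be the sums of these two functions over all their arguments. From \eqref{kac},
\[
\chi_2=v_s+(m_s+1),\qquad\chi_3=-\partial_sv_s+3v_s+2(m_s+1),
\]
because $-\partial_sv_s$ is the third cumulant of $T$.

Fix the levels of the $k\in\{2,3\}$ arguments, and let $\Delta$ be their diameter. If $\Delta\ge2\Delta_0$, a gap of size at least $\Delta/2$ separates one argument, which we may call $a$, from the others. Lemma \ref{lem:fact} then applies to each difference in the definition of $u$. If $\Delta<2\Delta_0$, we estimate all terms separately. In both cases \eqref{slabk} shows that the sum of $|u|$ over the points with the given levels is at most $C(1+\Delta)^3e^{-c\Delta}s^{1/2-k}$. There are at most $CD(1+\Delta)$ choices of levels with diameter $\Delta$, so $|\chi_k|\le CDs^{1/2-k}$. Together with \eqref{mup}, this proves the three upper bounds in \eqref{cum}.

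\subsection{The Fourier estimate and the lower bounds}

Let $L$ be a large integer, let $I=\lfloor N/L\rfloor$, and call the points $z_i=x_{iL}$, $0\le i\le I$, \emph{marked}. A loop at $z_i$, possibly of length zero, is called \emph{free} if it visits no other marked point. Let $u_i(k)$ be the total $w_0$-weight of the free loops of length $k$ at $z_i$, and let
\[
U_i(\zeta)=\sum_{k\ge0}u_i(k)e^{-\zeta k}.
\]

\smallskip
\noindent\textbf{Step I: a single marked point.} By \eqref{llt}, there is an even integer $k_0\ge2$ such that $q_k(e,e)\ge ck^{-3/2}$ for all $k\ge k_0$ divisible by $\kappa$. By \eqref{qsup} and \eqref{decay}, the loops of length $k$ at $z_i$ that are not free have total weight at most
\[
\sum_{l\ne i}\ \sum_{k_1+k_2=k}q_{k_1}(z_i,z_l)\,q_{k_2}(z_l,z_i)\le Ck^{-3/2}\sum_{l\ne i}G_0(z_i,z_l)\le Ce^{-cL}k^{-3/2}.
\]
We now fix $L$ so large that Lemma \ref{lem:reg} applies and $u_i(k)\ge ck^{-3/2}$ for all such $k$. Since $u_i(0)=1$ and $U_i(s)\le G_0(e,e)$,
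\begin{align*}
1-\frac{|U_i(s+\ii\theta)|^2}{U_i(s)^2}
&=\sum_{k,l}\frac{u_i(k)u_i(l)e^{-s(k+l)}}{U_i(s)^2}\big(1-\cos((k-l)\theta)\big)\\
&\ge c\sum_{k\ge k_0,\ \kappa\mid k}k^{-3/2}e^{-sk}(1-\cos k\theta).
\end{align*}
Let $|\theta|\le\pi/\kappa$ and $Q=1/(s+|\theta|)$. If $Q\ge4k_0$, the terms with $Q/2\le k\le Q$ contribute at least $c\theta^2Q^{3/2}$. If $Q<4k_0$, the two terms $k=k_0$ and $k=k_0+\kappa$ contribute at least $c|1-e^{\ii\kappa\theta}|^2$, which is again at least $c\theta^2Q^{3/2}$. Therefore
\begin{equation}\label{loop}
|U_i(s+\ii\theta)|\le(1-\gamma)\,U_i(s),\qquad\gamma=\frac{c\,\theta^2}{(s+|\theta|)^{3/2}}\in[0,1].
\end{equation}

\smallskip
\noindent\textbf{Step II: the whole path.} Given a path $\omega$ from $x$ to $y$, let $V(\omega)$ be the set of indices of the marked points that it visits. For each $i\in V(\omega)$, erase the longest free loop that begins at the first visit to $z_i$. These loops occupy disjoint time intervals. We call the resulting path $\omega'$ the skeleton of $\omega$. It has $V(\omega')=V(\omega)$, and after its first visit to any $z_i$ it does not return to $z_i$ without first visiting another marked point. Conversely, the paths with skeleton $\omega'$ are obtained, each exactly once, by inserting an arbitrary free loop at the first visit to each $z_i$ with $i\in V(\omega')$. Hence
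\[
G_\zeta(x,y)=\sum_{\omega'}w_\zeta(\omega')\prod_{i\in V(\omega')}U_i(\zeta),
\]
and \eqref{loop} gives
\[
|G_{s+\ii\theta}(x,y)|\le G_s(x,y)\,\EE_s^{x,y}\big[(1-\gamma)^{|V|}\big].
\]

Let $\tau_i$ be the first time at which the path reaches level $iL$. For $1\le i\le I-1$, let $E_i$ be the event that $z_i$ is visited during $[\tau_i,\tau_{i+1})$. This event is determined by the path up to time $\tau_{i+1}$. By Lemma \ref{lem:reg}, its conditional probability given the path up to time $\tau_i$ is at least $c_0$. The point $z_0=x$ is always visited. By successive conditioning,
\[
\EE_s^{x,y}\big[(1-\gamma)^{|V|}\big]\le(1-\gamma)(1-c_0\gamma)^{\max\{I-1,0\}}\le e^{-c\gamma D}.
\]
This proves \eqref{four}.

Finally, $|G_{s+\ii\theta}/G_s|^2=1-v_s\theta^2+o(\theta^2)$ as $\theta\to0$, so \eqref{four} implies $v_s\ge cDs^{-3/2}$. Using this bound with $2s_0$ in place of $s_0$, we get
\begin{equation}\label{mlow}
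m_s\ge m_s-m_{2s}=\int_s^{2s}v_t\,dt\ge cDs^{-1/2}.
\end{equation}
The proof of Proposition \ref{prop:est} is complete.\qed

\section{Proof of Theorem \ref{thm:diff}}

We first show that the mean lifetime is almost additive along geodesics.

\begin{lemma}\label{lem:add}
Fix $s_0$ and $K$, and let $0<s\le s_0$.
\begin{itemize}
\item[(a)] If $w$ lies on a geodesic from $x$ to $y$, then
\[
|m_s(x,y)-m_s(x,w)-m_s(w,y)|\le Cs^{-1/2}.
\]
\item[(b)] If $d(x,x')\le K$, then $|m_s(x',y)-m_s(x,y)|\le Cs^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the levels associated with the geodesic from $x$ to $y$. Put
\[
J_{z,z'}(a)=\frac{G(z,a)G(a,z')}{G(z,z')},\qquad S_j(z,z')=\sum_{\ell(a)=j}J_{z,z'}(a).
\]
Then $m_s(z,z')+1=\sum_jS_j(z,z')$, and $S_j(x,y)\le Cs^{-1/2}$ by \eqref{slab} and \eqref{triv}.

(a) Let $w=x_h$. If $\ell(a)=j\le h-\Delta_0$, Lemma \ref{lem:strong} gives
\[
\frac{J_{x,w}(a)}{J_{x,y}(a)}=\frac{G(a,w)G(x,y)}{G(a,y)G(x,w)}=1+O(e^{-c(h-j)}).
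\]
For every $j$, \eqref{slab} gives $S_j(x,w)\le Cs^{-1/2}G(x,x_j)G(x_j,w)/G(x,w)$. This is at most $Cs^{-1/2}$ by \eqref{triv}. For $j>h$, it is at most $Cs^{-1/2}e^{-c(j-h)}$ by \eqref{anc} and \eqref{decay}. Altogether,
\[
|S_j(x,w)-\mathbf 1_{\{j\le h\}}S_j(x,y)|\le Cs^{-1/2}e^{-c|j-h|}.
\]
The same argument, with Lemma \ref{lem:strong} applied to the pair $(w,a)$, gives the same bound for $|S_j(w,y)-\mathbf 1_{\{j>h\}}S_j(x,y)|$. It remains to sum over $j$.

(b) We have $\ell(x')\le K$. Lemma \ref{lem:strong}, applied to the pair $(x',a)$, shows that $J_{x',y}(a)/J_{x,y}(a)=1+O(e^{-c\ell(a)})$ when $\ell(a)$ is large. For bounded $\ell(a)$, the same estimate follows from \eqref{harn}. Again we sum over the levels.
\end{proof}

We will twice use the elementary inequality
\begin{equation}\label{interp}
|f'(s)|\le\frac2h\sup_{[s,s+h]}|f|+h\sup_{[s,s+h]}|f''| .
\end{equation}

\begin{lemma}\label{lem:small}
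We have $A=A(x,y)\asymp D$. As $s\downarrow0$, uniformly in $x,y\in\Gamma$,
\[
m_s=\frac{A}{2\sqrt s}\,[1+o(1)],\qquad\log\frac{G_s(x,y)}{G_0(x,y)}=-A\sqrt s\,[1+o(1)],\qquad v_s=\frac{A}{4s^{3/2}}\,[1+o(1)].
\]
\end{lemma}

\begin{proof}
For fixed $x$ and $y$, \eqref{llt} gives $\sum_nne^{-sn}q_n(x,y)\sim\kappa^{-1}\beta(x,y)\sqrt{\pi/s}$. By \eqref{defA}, this means that $2\sqrt s\,m_s\to A$. Hence $A\asymp D$ by \eqref{cum}.

Let $E_s(x,y)=2\sqrt s\,m_s(x,y)-A(x,y)$. By Lemma \ref{lem:add}(a) and its limit as $s\downarrow0$, the function $E_s$ is additive along geodesics up to an error $C$, for $s\le1$. Given an integer $k\ge1$, cut a geodesic from $x$ to $y$ into at most $D$ pieces of length at most $k$, using at most $D/k$ cuts. Then
\[
\frac{|E_s(x,y)|}{D}\le\frac Ck+\max_{|z|\le k}|E_s(e,z)| .
\]
The maximum is taken over a finite set and tends to zero with $s$. Since $k$ is arbitrary, the first relation holds uniformly. The second follows by integration.

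For the third, let $f(s)=m_s-A/(2\sqrt s)$. We know that $f=o(Ds^{-1/2})$, and $|f''|\le CDs^{-5/2}$ by \eqref{cum}. Apply \eqref{interp} with $h=\eta s$, and let first $s\downarrow0$ and then $\eta\downarrow0$. This gives $f'=o(Ds^{-3/2})$ uniformly, as required.
\end{proof}

Next we bound the Green function with a complex parameter by the one with a real parameter. Let $\zeta=s+\ii\theta$, where $0<s\le1$ and $|\theta|\le\pi/\kappa$. We claim that there is a constant $\eta>0$ such that
\begin{equation}\label{dom}
|G_\zeta(a,b)|\le G_{\eta|\zeta|}(a,b)\qquad\text{for all }a,b\in\Gamma .
\end{equation}
If $|\theta|\le s$, this is clear for $\eta\le1/2$. If $|\theta|>s$, then \eqref{four} and \eqref{compare} give
\[
|G_\zeta(a,b)|\le G_0(a,b)\,e^{-cD(a,b)\sqrt{|\zeta|}},\qquad G_{\eta|\zeta|}(a,b)\ge G_0(a,b)\,e^{-CD(a,b)\sqrt{\eta|\zeta|}},
\]
and \eqref{dom} follows for small $\eta$.

Because \eqref{dom} holds for every pair of points, it passes to matrix powers. For real $t\in(0,1]$, \eqref{mup} and \eqref{powers} give $G_t^{*2}\le CDt^{-1/2}G_0$ and $G_t^{*3}\le Ct^{-1}G_{t/2}^{*2}$. Since $|\zeta|$ is bounded, we conclude that
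\begin{equation}\label{domk}
|G_\zeta^{*2}(x,y)|+|G_\zeta^{*3}(x,y)|\le CD\,|\zeta|^{-3/2}\,G_0(x,y).
\end{equation}

To prove the theorem, it is enough to consider a sequence of admissible triples $(n,x,y)$ along which $n\to\infty$ and $A/\sqrt n\to\alpha\in[0,\infty)$. For $\Re z>0$, define
\[
f_n(z)=\frac{G^{*2}_{z/n}(x,y)}{\sqrt n\,A\,G_0(x,y)} .
\]
These functions are holomorphic, and they are locally uniformly bounded by \eqref{mup}, since $|f_n(z)|\le f_n(\Re z)$. For real $z>0$, we have $G^{*2}_{z/n}=(m_{z/n}+1)G_{z/n}$, so Lemma \ref{lem:small} gives
\[
f_n(z)\to f(z)=\frac{e^{-\alpha\sqrt z}}{2\sqrt z}.
\]
By Vitali's theorem, $f_n'\to f'$ in the half-plane $\Re z>0$. By \eqref{powers},
\[
-f_n'(z)=\frac{\sum_kk(k+1)e^{-kz/n}q_k(x,y)}{n^{3/2}A\,G_0(x,y)}=\frac{2G^{*3}_{z/n}(x,y)-2G^{*2}_{z/n}(x,y)}{n^{3/2}A\,G_0(x,y)} .
\]
Thus \eqref{domk} yields $|f_n'(1+\ii t)|\le C|1+\ii t|^{-3/2}$ for $|t|\le n\pi/\kappa$.

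Only the indices $k\equiv n\pmod\kappa$ occur in the last sum. Fourier inversion and dominated convergence give
\[
\frac{\sqrt n\,(n+1)\,q_n(x,y)}{A\,G_0(x,y)}=-\frac{\kappa}{2\pi}\int_{-n\pi/\kappa}^{n\pi/\kappa}f_n'(1+\ii t)\,e^{1+\ii t}\,dt\ \longrightarrow\ -\frac{\kappa}{2\pi}\int_{\mathbb R}f'(1+\ii t)\,e^{1+\ii t}\,dt .
\]
The function $-f'$ is the Laplace transform of $\tau\mapsto\sqrt\tau\,e^{-\alpha^2/(4\tau)}/(2\sqrt\pi)$, and it is integrable on the line $\Re z=1$. By Laplace inversion at $\tau=1$, the limit equals $\kappa e^{-\alpha^2/4}/(2\sqrt\pi)$. Therefore
\begin{equation}\label{diffq}
q_n(x,y)=\frac{\kappa A\,G_0(x,y)}{2\sqrt\pi\,n^{3/2}}\,e^{-A^2/(4n)}\,[1+o(1)].
\end{equation}
In view of \eqref{defA}, this proves Theorem \ref{thm:diff}.\qed

\section{Proof of Proposition \ref{prop:llt}}\label{sec:prop2}

Take any sequence of admissible triples $(n,x,y)$ with $n\to\infty$ and $d(x,y)\le(1-\eps)n$. Let $\Lambda=D\sqrt{\hs}$, so that $\Lambda\asymp D^2/n$ by \eqref{size}. Passing to a subsequence, we may assume that either $\Lambda$ is bounded or $\Lambda\to\infty$.

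\smallskip
\noindent\textbf{Case I: $\Lambda$ is bounded.} In this case $A^2/n$ is bounded and $\hs\to0$. From Lemma \ref{lem:small} and the equation $m_{\hs}=n$,
\[
\hs=\frac{A^2}{4n^2}\,[1+o(1)],\qquad\frac{G_{\hs}(x,y)}{G_0(x,y)}=e^{-A^2/(2n)}\,[1+o(1)],\qquad v_{\hs}=\frac{2n^3}{A^2}\,[1+o(1)].
\]
When we combine these relations with \eqref{diffq}, the exponential factors cancel:
\[
\PP_{\hs}^{x,y}(T=n)=\frac{e^{-\hs n}q_n(x,y)}{G_{\hs}(x,y)}=\frac{\kappa A}{2\sqrt\pi\,n^{3/2}}\,[1+o(1)]=\frac{\kappa}{\sqrt{2\pi v_{\hs}}}\,[1+o(1)].
\]

\smallskip
\noindent\textbf{Case II: $\Lambda\to\infty$.} Let $\sigma=\sqrt{v_{\hs}}$ and $Y=(T-n)/\sigma$. By \eqref{cum}, $\sigma\hs\asymp\Lambda^{1/2}\to\infty$, and in particular $\sigma\to\infty$. For fixed real $t$, the point $\hs-t/\sigma$ eventually lies in $[\hs/2,2\hs]$. Taylor's formula and \eqref{cum} give
\[
\log\EE_{\hs}^{x,y}e^{tY}=\log\frac{G_{\hs-t/\sigma}(x,y)}{G_{\hs}(x,y)}-\frac{tn}{\sigma}=\frac{t^2}{2}+O\big(D\hs^{-5/2}\sigma^{-3}\big)=\frac{t^2}2+O(\Lambda^{-1/2}).
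\]
Thus $Y$ converges in law to a standard normal variable, and its characteristic function $\phi(t)$ converges pointwise to $e^{-t^2/2}$.

For $|t|\le\sigma\pi/\kappa$, apply \eqref{four} with $\theta=-t/\sigma$. If $|\theta|\le\hs$, it gives $|\phi(t)|\le e^{-ct^2}$. If $|\theta|>\hs$, it gives
\[
|\phi(t)|\le\exp\big(-cD\sigma^{-1/2}|t|^{1/2}\big)\le\exp\big(-c|t|^{1/2}\big),
\]
since $D\sigma^{-1/2}\asymp\Lambda^{3/4}$. The variable $T-n$ takes values in $\kappa\mathbb Z$. By Fourier inversion and dominated convergence,
\[
\sigma\,\PP_{\hs}^{x,y}(T=n)=\frac{\kappa}{2\pi}\int_{-\sigma\pi/\kappa}^{\sigma\pi/\kappa}\phi(t)\,dt\ \longrightarrow\ \frac{\kappa}{\sqrt{2\pi}} .
\]
Since the original sequence was arbitrary, the convergence is uniform.\qed

\section{Proof of Theorem \ref{thm:martin}}\label{sec:pfmartin}

\subsection{Proof of part (a)}

Let $D=1+|y|$. The integer $n-j$ is admissible for $(x,y)$, and $d(x,y)\le(1-\eps/2)(n-j)$ when $|y|$ is large. Put
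\[
\Psi(s)=ns+\log G_s(e,y),\qquad\Psi_1(s)=(n-j)s+\log G_s(x,y),
\]
and let $\hs$ and $\hs_1$ be the minimum points of these functions. By \eqref{size}, $\hs_1\asymp\hs$. By Theorem~\ref{thm:main},
\begin{equation}\label{ratio}
\cK_{y,n}(x,j)=R^j\,e^{\Psi_1(\hs_1)-\Psi(\hs)}\Big(\frac{\Psi''(\hs)}{\Psi_1''(\hs_1)}\Big)^{1/2}[1+o(1)].
\end{equation}
Let $F=\Psi_1-\Psi$. For $s\asymp\hs$, Lemma \ref{lem:add}(b) and \eqref{cum} give
\[
|F'|\le C\hs^{-1/2},\qquad\Psi''\asymp\Psi_1''\asymp D\hs^{-3/2},\qquad|\Psi'''|+|\Psi_1'''|\le CD\hs^{-5/2}.
\]
Since $\Psi'(\hs_1)-\Psi'(\hs)=-F'(\hs_1)$, it follows that $|\hs_1-\hs|\le C\hs/D$. Consequently,
\[
0\le\Psi_1(\hs)-\Psi_1(\hs_1)\le C\sqrt{\hs}/D,\qquad|\Psi_1''(\hs_1)-\Psi_1''(\hs)|\le C\hs^{-3/2}.
\]
Also, \eqref{interp} with $f=F'$ and $h=\hs/\sqrt D$ gives $|F''(\hs)|\le C\sqrt D\,\hs^{-3/2}$. As $D\to\infty$, the quotient of the second derivatives in \eqref{ratio} therefore tends to one, and the exponent equals $F(\hs)+o(1)$. This is the assertion of part (a).

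\subsection{Proof of part (b)}

Apply Lemma \ref{lem:strong} to a geodesic from $e$ to $y$, with $a=x$ and $b=y'$. When $(y|y')_e$ is large, we get, uniformly in $s\in[0,s_0]$,
\[
\frac{G_s(x,y')}{G_s(e,y')}=\frac{G_s(x,y)}{G_s(e,y)}\Big[1+O\big(e^{-c((y|y')_e-|x|)}\big)\Big].
\]
These ratios are bounded, by \eqref{harn}. Hence the limit defining $K_s(x,\xi)$ exists uniformly in $s\in[0,s_0]$, and it is continuous in $s$. By part (a), if $y_k\to\xi$ and $\hs(n_k,e,y_k)\to s$, then $\cK_{y_k,n_k}(x,j)\to(Re^{-s})^jK_s(x,\xi)$. By \eqref{size}, $s=0$ exactly when $|y_k|=o(n_k)$. If instead $y_k=y$ is constant, then \eqref{llt} gives the limit $R^j\beta(x,y)/\beta(e,y)$. Since $\hs$ is bounded and $\Gamma\cup\partial\Gamma$ is compact, each sequence under consideration has a subsequence of one of these two types. Thus there are no other limits.

It remains to show that every pair $(s,\xi)$ occurs. Choose $y_k\to\xi$. For $s=0$, take $n_k=|y_k|^2$. For $s>0$, take an admissible $n_k$ with $|n_k-m_s(e,y_k)|\le1$. By \eqref{mlow},
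\[
m_s(e,y_k)\ge m_{2s}(e,y_k)+c|y_k|\ge(1+c)|y_k|,
\]
so $\limsup|y_k|/n_k<1$. Moreover, $v_t(e,y_k)\to\infty$ uniformly for $t$ near $s$, which implies that $\hs(n_k,e,y_k)\to s$. In both cases, Theorem \ref{thm:main} shows that $(y_k,n_k)$ is a state of the chain for large $k$. This completes the proof of Theorem \ref{thm:martin}.\qed

\end{document}
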